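\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[Stability in Cram\'er's theorem]
{The exact order of stability in Cram\'er's theorem for identically distributed summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the sum of two independent copies of a random variable is within $\eps$ of a normal law in the uniform metric, then the variable itself is within $O(\eps^{2/5}(\log 1/\eps)^{1/10})$ of a normal law, and this order is attained. More generally we find the best bound for $n$ summands up to absolute constants, for all $n$ and $\eps$ and without moment assumptions. Exact orders are also given when the sum is close to normal in total variation or in relative entropy.
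\end{abstract}

\maketitle

\section{Introduction and Results}\label{Intro}

By a theorem of Cram\'er \cite{Cr}, a sum of two independent random variables is normal only if both summands are normal. The stability problem asks how far from normal the summands can be when the sum is only approximately normal. Let $\Phi$ be the standard normal distribution function, let $\varphi$ be its density, and write $\|F-G\|=\sup_x|F(x)-G(x)|$. For distributions with mean zero and variance one, the work of Sapogov \cite{Sa51,Sa59} shows that
\[
\|F*G-\Phi*\Phi\|\le\eps
\quad\text{implies}\quad
\|F-\Phi\|\ll(\log 1/\eps)^{-1/2},
\]
and Maloshevskii \cite{Ma} proved that this order is best possible. The problem for the L\'evy metric was taken up by Zolotarev \cite{Zo} and settled by Chistyakov and Golinskii \cite{CG}. (See \cite[Sections 2 and 4]{BCG16} for an account of these results.)

Identically distributed summands behave quite differently. Bobkov, Chistyakov and G\"otze \cite{BCG13} showed that for $F=G$ the logarithmic bound can be replaced by a power of $\eps$, namely $\eps^{1/3}$ up to a logarithmic factor.\footnote{This exponent is quoted from memory. No result of \cite{BCG13} is used in our proofs.} As far as we know, the true order has remained unknown. In this paper we determine it for any number of summands.

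Let $S_n$ be the sum of $n$ independent random variables with distribution function $F$. The quantities that we study are
\[
\Delta_n(F)=\|F^{*n}-\Phi^{*n}\|=\sup_x\bigl|\PP(S_n\le x\sqrt n)-\Phi(x)\bigr|
\]
and
\[
\beta_n(\eps)=\sup\{\|F-\Phi\| : \Delta_n(F)\le\eps\}.
\]
The supremum is over all distribution functions, with no condition on moments. Throughout we put
\[
L=\log(1/\eps).
\]

\begin{thm}\label{fixed}
Let $n\ge2$ and $0<\eps\le1/2$.
\begin{enumerate}
\item Every $F$ with $\Delta_n(F)\le\eps$ satisfies
\[
\|F-\Phi\|\ll_n \eps^{2/(2n+1)}L^{1/(4n+2)}.
\]
\item There is an $F$, with a smooth density between $\varphi/2$ and $3\varphi/2$, such that $\Delta_n(F)\le\eps$ and
\[
\|F-\Phi\|\gg_n \eps^{2/(2n+1)}L^{1/(4n+2)}.
\]
\end{enumerate}
In particular $\beta_2(\eps)\asymp\eps^{2/5}(\log1/\eps)^{1/10}$.
\end{thm}

\begin{rem}
Since $\varphi$ is bounded, the L\'evy distance from any law to $\Phi$ is comparable to the uniform distance. Hence Theorem \ref{fixed} also gives the exact order in the L\'evy metric.
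\end{rem}

We deduce Theorem \ref{fixed} from a result that is uniform in the number of summands. For $0<\eps\le1/n$ define
\[
\Psi_n(\eps)=
\begin{cases}
\sqrt{(\log n)/L} & \text{if }\log n\le L\le\frac12n\log n,\\[1mm]
\eps^{1/n}\bigl(1+L/n-\frac12\log n\bigr) & \text{if }\frac12n\log n<L\le n^2,\\[1mm]
n\bigl(\eps^2\sqrt L\bigr)^{1/(2n+1)} & \text{if }L>n^2.
\end{cases}
\]
We call these the first, second and third ranges.

\begin{thm}\label{uniform}
For $n\ge2$ and $0<\eps\le1/n$ we have
\[
\beta_n(\eps)\asymp\Psi_n(\eps)
\]
with absolute implied constants. The lower bound is attained by distributions with smooth densities between $\varphi/2$ and $3\varphi/2$.
\end{thm}

By monotonicity $\beta_n(\eps)\asymp1$ for $\eps\ge1/n$, so all values of $n$ and $\eps$ are covered.

\begin{rem}
Theorem \ref{uniform} limits the speed of convergence in the central limit theorem. It implies that if $\|F-\Phi\|=\eta>0$, then
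\begin{equation}\label{reverse}
\Delta_n(F)\ge n^{-C/\eta^2}\qquad\text{for every }n\ge2,
\end{equation}
with $C$ absolute. The first range shows that the order $\eta^{-2}$ of the exponent cannot be lowered. The classical lower bounds for $\Delta_n(F)$, such as those of Ibragimov \cite{Ib} and of Hall and Barbour \cite{HB}, are instead expressed through tails and truncated moments of $F$.
\end{rem}

\begin{rem}
For random vectors in $\R^d$, with the distance to the standard normal law measured uniformly over half-spaces, the answer is the same function $\beta_n(\eps)$ for every $d$. One inequality follows by projecting onto lines, and the other by taking the product of a law on $\R$ with $d-1$ standard normal factors.
\end{rem}

The upper bound in Theorem \ref{uniform} is proved in Section \ref{Upper}. After a truncation in the manner of Sapogov, we extract an $n$-th root of the characteristic function of $S_n$ on an interval around the origin, fix the branch by continuity, and estimate the remaining frequencies in mean square. For power series this combination of a root extraction with Parseval's identity is due to Ruzsa; see \cite{BR} and \cite[Section 8]{BHMS}. It is the mean square that produces the exponent $2/(2n+1)$, since the pointwise bound \eqref{pointwise} below leads only to $1/(n+1)$.

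The lower bound needs two constructions. In Section \ref{Moments} we perturb $\varphi$ by a function with many vanishing moments, which suffices for the first two ranges. In Section \ref{Phase} we perturb $\varphi$ by a narrow bump together with two widely spread oscillating terms, chosen so that the bump cancels in the $n$-fold convolution. The spreading is done by a quadratic phase, a device familiar from the theory of flat polynomials (cf.\ \cite{Li}). Theorems \ref{fixed} and \ref{uniform} are then proved in Section \ref{Proofs}.

Finally we consider stronger hypotheses on the sum. Let $d_{TV}$ be the largest difference between the probabilities that two laws give to a Borel set. Let $D(F\,\|\,G)$ be the relative entropy, which equals $\int p\log(p/q)$ for densities $p,q$. A question of Kac, recorded by McKean \cite{McK}, asks for stability in relative entropy. It was shown in \cite{BCG13} that even identically distributed summands need not be close to normal in either of these senses. In Section \ref{Strong} we find what the two hypotheses do yield in the uniform metric.

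\begin{thm}\label{strong}
Let $n\ge2$ be fixed. For all sufficiently small $\eps>0$ we have
\begin{align}
\sup\{\|F-\Phi\| : d_{TV}(F^{*n},\Phi^{*n})\le\eps\}&\asymp_n\eps^{1/n}L,\label{TV}\\
\sup\{\|F-\Phi\| : D(F^{*n}\,\|\,\Phi^{*n})\le\eps^2\}&\asymp_n\eps^{1/n}L^{-1/(4n)}.\label{KL}
\end{align}
\end{thm}

\section{Some preliminaries}\label{Prelim}

We write $\widehat v(t)=\int e^{itx}v(x)\,dx$ and $g(z)=e^{-z^2/2}$, so that $\widehat\varphi=g$. Before Section \ref{Strong}, implied constants are absolute unless the contrary is indicated. We often use the bound $\PP(|Z|>u)\le e^{-u^2/2}$ for a standard normal variable $Z$ and $u\ge0$.

We first recall Esseen's smoothing inequality \cite[Chapter V, Theorem 2]{Pe} and the Fourier inversion formula.

\begin{lem}\label{Esseen}
If $G$ is a distribution function with characteristic function $f$, then for $T>0$
\begin{equation}\label{smoothing}
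\|G-\Phi\|\ll\int_0^T|f(t)-g(t)|\frac{dt}t+\frac1T.
\end{equation}
If $F_1,F_2$ are continuous distribution functions with characteristic functions $f_1,f_2$, and $(f_1(t)-f_2(t))/t$ is integrable, then
\begin{equation}\label{inversion}
F_1(x)-F_2(x)=-\frac1\pi\Im\int_0^\infty e^{-itx}\bigl(f_1(t)-f_2(t)\bigr)\frac{dt}t.
\end{equation}
\end{lem}

The next lemma is a special case of van der Corput's second derivative test.

\begin{lem}\label{Fresnel}
Let $I$ be $\R$ or a half-line $[\tau,\infty)$, and let $V$ be a $C^1$ function on $I$ with $V$ and $V'$ integrable. For real $x$ and $\theta\ne0$ we have
\[
\int_IV(t)e^{i(\theta t^2-xt)}\,dt\ll|\theta|^{-1/2}\int_I|V'(t)|\,dt.
\]
\end{lem}

\begin{proof}
On completing the square, the convergence of the Fresnel integral shows that the exponential has integral $O(|\theta|^{-1/2})$ over every bounded interval. Now integrate by parts, using the primitive that vanishes at $\tau$ in the case of a half-line. The boundary terms vanish because $V$ tends to $0$ at infinity.
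\end{proof}

Since $F$ may have heavy tails, we need a truncation.

\begin{lem}\label{truncation}
Suppose that $n\ge2$ and $\Delta_n(F)\le\eps\le n^{-4}$, and put $R=\sqrt{2nL}$. There is a distribution $G$ on $[-3R,3R]$ with $d_{TV}(F,G)\le3\eps$ such that $E=G^{*n}-\Phi^{*n}$ satisfies
\[
\sup_x|E(x)|\le4n\eps,\qquad
\int_\R|E(x)|e^{|x|/(nR)}\,dx\le\kappa:=C_0n^3\eps\sqrt L,
\]
where $C_0\ge1$ is absolute. If $f$ is the characteristic function of $G$ and $h=f^n-g^n$, then
\begin{equation}\label{hsup}
|h(z)|\le\kappa|z|\qquad\text{for }|\Im z|\le1/(nR),
\end{equation}
and
\begin{equation}\label{hL2}
\int_\R|h(t)|^2\frac{dt}{t^2}\ll n^4\eps^2\sqrt L.
\end{equation}
\end{lem}

\begin{proof}
Write $S_n=X_1+\dots+X_n$. We have $\PP(|S_n|>R)\le e^{-R^2/(2n)}+2\eps=3\eps$. Conditioning on $X_2+\dots+X_n$, we find a real number $s$ with $\PP(|X_1+s|>R)\le3\eps$. Since $3(n+1)\eps<1$, the inequalities
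\[
|S_n|\le R,\qquad|X_j+s|\le R\quad(1\le j\le n)
\]
hold simultaneously with positive probability. Hence $n|s|\le(n+1)R$, and so $\PP(|X_1|>3R)\le3\eps$.

Let $G$ be the law of $X_1\mathbf 1_{\{|X_1|\le3R\}}$. Then $d_{TV}(F,G)\le3\eps$ and $|E|\le(3n+1)\eps\le4n\eps$. The interval $|x|\le3nR$ therefore contributes $O(n^2R\eps)$ to the weighted integral. For $|x|>3nR$ we have $|E(x)|\le e^{-x^2/(2n)}\le e^{-3R|x|/2}$. The integrand is then at most $e^{-R|x|}$, and this part contributes $O(\eps)$.

Integration by parts gives $h(z)=-iz\widehat E(z)$, which proves \eqref{hsup}. Since $\int|E|^2\le4n\eps\kappa$, Plancherel's identity gives \eqref{hL2}.
\end{proof}

\begin{lem}\label{root}
Let $f$ be continuous on a connected set $\Omega\subset\mathbb C$ containing $0$, let $f(0)=1$, and put $h=f^n-g^n$ with $n\ge2$. If $|h|\le|g|^n/2$ on $\Omega$, then
\begin{equation}\label{major}
|f-g|\le|h|\,|g|^{1-n}\le|h|^{1/n}\qquad\text{on }\Omega.
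\end{equation}
Without any assumption on $h$ we have
\begin{equation}\label{minor}
|f-g|\le|h|^{1/n}+2|g|.
\end{equation}
\end{lem}

\begin{proof}
Put $v=h/g^n$. Then $f/g=\zeta\cdot(1+v)^{1/n}$, with the principal branch and with $\zeta^n=1$. The function $\zeta$ is continuous and equals $1$ at the origin, so it equals $1$ on $\Omega$. On the disc $|v|\le1/2$ the derivative of $(1+v)^{1/n}$ has modulus at most $2/n\le1$. Thus $|f/g-1|\le|v|\le|v|^{1/n}$, which is \eqref{major}. The bound \eqref{minor} follows from $|f|\le|h|^{1/n}+|g|$.
\end{proof}

\section{An upper bound for $\beta_n(\eps)$}\label{Upper}

\begin{prop}\label{upper}
If $n\ge2$ and $\Delta_n(F)\le\eps\le1/n$, then $\|F-\Phi\|\ll\Psi_n(\eps)$.
\end{prop}

\begin{proof}
We may assume that $L\ge32\log n$ and $C_0\eps\le1/4$, since otherwise $\Psi_n(\eps)\gg1$. Take $G,f,h,\kappa$ from Lemma \ref{truncation}. As $\|F-G\|\le3\eps\ll\Psi_n(\eps)$, it is enough to estimate $\|G-\Phi\|$.

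Let $t_0$ be the positive solution of
\begin{equation}\label{t0}
g(t_0)^n=2\kappa t_0.
\end{equation}
By \eqref{hsup}, we may apply \eqref{major} on $[0,t_0]$. For $t>t_0$ we apply \eqref{minor} and note that $g(t)\le(2\kappa t)^{1/n}$. This gives, for all $t>0$,
\begin{equation}\label{pointwise}
|f(t)-g(t)|\le|h(t)|^{1/n}+2\min\{g(t),(2\kappa t)^{1/n}\}\le4(\kappa t)^{1/n}.
\end{equation}

\smallskip
\emph{Step 1: The third range.}
Put $a=(\eps^2\sqrt L)^{1/(2n+1)}$ and $T=1/a$. H\"older's inequality and \eqref{hL2} give
\begin{align*}
\int_0^T|h(t)|^{1/n}\frac{dt}t
&\le\Bigl(\int_0^T\frac{|h(t)|^2}{t^2}dt\Bigr)^{\frac1{2n}}
\Bigl(\int_0^Tt^{-\frac{2n-2}{2n-1}}dt\Bigr)^{\frac{2n-1}{2n}}\\
&\ll n\bigl(\eps^2\sqrt L\,T\bigr)^{1/(2n)}=na.
\end{align*}
For the other term in \eqref{pointwise} we split the integral at $\sqrt L$ and obtain
\[
\int_0^\infty\min\{g(t),(2\kappa t)^{1/n}\}\frac{dt}t
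\le n(2\kappa\sqrt L)^{1/n}+e^{-L/2}\ll n(\eps L)^{1/n}.
\]
Moreover
\[
(\eps L)^{1/n}=\eps^{2/(2n+1)}\bigl(Le^{-L/(2n+1)}\bigr)^{1/n}
\le\eps^{2/(2n+1)}(2n+1)^{1/n}\ll a.
\]
Now \eqref{smoothing} yields $\|G-\Phi\|\ll na=\Psi_n(\eps)$.

\smallskip
\emph{Step 2: Comparison of moments.}
From here on $L\le n^2$, so that $1/(nR)\ge n^{-3}$ and $\kappa\le C_0n^4\eps$. On the disc $|z|\le n^{-4}$ we have $|h|\le C_0\eps\le1/4$ and $|g|^n\ge1/2$. By \eqref{major}, $f-g\ll\eps$ on this disc. Writing $f(z)-g(z)=\sum_{j\ge1}d_jz^j$, we obtain from Cauchy's inequality
\[
d_j\ll\eps n^{4j}.
\]
Let $m=\lfloor L/(32\log n)\rfloor\ge1$. The Taylor polynomial of degree $2m-1$ of a characteristic function has error at most $\mu_{2m}t^{2m}/(2m)!$ at a real point $t$, where $\mu_{2m}$ is the moment of order $2m$. The ratio $\mu_{2m}/(2m)!$ equals $1/(2^mm!)$ for $\Phi$, and it is at most $1/(2^mm!)+|d_{2m}|$ for $G$. Therefore
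\[
|f(t)-g(t)|\le\sum_{j=1}^{2m}|d_j|t^j+\frac{2t^{2m}}{2^mm!}\qquad(t>0).
\]
Since $n^{10m}\le\eps^{-1/2}$ and $m!\ge(m/e)^m$, it follows that
\begin{equation}\label{low}
\int_0^{T_1}|f(t)-g(t)|\frac{dt}t\ll\eps^{1/2}+\Bigl(\frac{eT_1^2}{2m}\Bigr)^m
\qquad(0<T_1\le n).
\end{equation}

\smallskip
\emph{Step 3: The first two ranges.}
In the first range we take $T=T_1=\sqrt m/2$ in \eqref{smoothing} and \eqref{low}. This gives
\[
\|G-\Phi\|\ll\eps^{1/2}+(e/8)^m+m^{-1/2}\ll\sqrt{(\log n)/L}.
\]

In the second range we have $m\ge n/128$, and $a=\eps^{1/n}$ lies in $[e^{-n},n^{-1/2}]$. Take $T=1/a$ and $T_1=e^{-70}\sqrt n$. Then $eT_1^2/(2m)\le e^{-128}$, so the right-hand side of \eqref{low} is at most $\eps^{1/2}+e^{-n}\le2a$. For $T_1\le t\le T$, \eqref{pointwise} gives
\[
|f(t)-g(t)|\le4(C_0n^4e^n\eps)^{1/n}\ll a.
\]
By \eqref{smoothing} we conclude that $\|G-\Phi\|\ll a(1+\log(T/T_1))\ll\Psi_n(\eps)$.
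\end{proof}

\section{A perturbation with many vanishing moments}\label{Moments}

For integers $1\le M<N$ put
\[
H=\sum_{M\le j<N}\frac1{2j+1},\qquad
U(z)=e^{-z^2/4}\sum_{M\le j<N}\frac{(z/2)^{2j+1}}{\Gamma(j+3/2)}.
\]
The function $U$ is entire and odd, and it is positive on $(0,\infty)$.

\begin{lem}\label{Ulemma}
For $t\ge0$ we have
\begin{equation}\label{U1}
U(t)\le\min\bigl\{1,\ t/\sqrt\pi,\ 2^Ne^{-t^2/8}\bigr\}.
\end{equation}
For real $t,y$ we have
\begin{equation}\label{U2}
|U(t+iy)|\le e^{y^2/2}U(|t+iy|),\qquad\int_\R U(|t+iy|)\,dt\ll\sqrt N.
\end{equation}
For $v\ge1$ we have
\begin{equation}\label{U3}
\int_0^\infty U(t)e^{-(v-1)t^2/4}\frac{dt}t=\sum_{M\le j<N}\frac{v^{-j-1/2}}{2j+1}.
\end{equation}
\end{lem}

\begin{proof}
We use the classical expansion
\[
e^{-s^2}\sum_{j\ge0}\frac{s^{2j+1}}{\Gamma(j+3/2)}=\erf(s)=\frac2{\sqrt\pi}\int_0^se^{-u^2}du.
\]
With $s=t/2$ it gives the first two bounds in \eqref{U1}. Since $s^{2j+1}\le2^N(s/\sqrt2)^{2j+1}$ for $j<N$, it also gives $U(t)\le2^Ne^{-s^2/2}\erf(s/\sqrt2)$, which implies the third.

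The first part of \eqref{U2} follows from $|e^{-z^2/4}|=e^{y^2/2}e^{-|z|^2/4}$ for $z=t+iy$. The second follows from $U(|t+iy|)\le\min\{1,2^Ne^{-t^2/8}\}$. Finally \eqref{U3} is obtained by integrating term by term.
\end{proof}

\begin{prop}\label{first}
There is an absolute constant $c_0>0$ such that, for $0<\alpha\le c_0N^{-1/2}$, the function $f=g+i\alpha U$ is the characteristic function of a distribution $F$ with a smooth density between $\varphi/2$ and $3\varphi/2$. This distribution satisfies $\|F-\Phi\|\ge\alpha H/\pi$ and
\begin{equation}\label{firstbound}
\Delta_n(F)\le\tfrac12n^{1-M}+\tfrac12nH(2\alpha)^n\qquad(n\ge2).
\end{equation}
\end{prop}

\begin{proof}
Let $\delta$ be the Schwartz function with $\widehat\delta=i\alpha U$. It is real and has integral $0$. Moving the line of integration to $z=t-ix$ and using \eqref{U2}, we find
\[
|\delta(x)|=\frac\alpha{2\pi}\Bigl|\int U(z)e^{-izx}dz\Bigr|
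\ll\alpha\sqrt N\,e^{x^2/2}e^{-x^2}.
\]
Hence $|\delta|\le\varphi/2$ if $c_0\le1$ is small enough, and we let $F$ have the density $\varphi+\delta$. By \eqref{inversion} and \eqref{U3} with $v=1$, we have $\Phi(0)-F(0)=\alpha H/\pi$.

Next we bound $|f|^2=g^2+\alpha^2U^2$ on the real line. If $g(t)\le\alpha$, then $|f(t)|\le2\alpha$. If $g(t)>\alpha$, then \eqref{U1} gives $|f(t)|^2\le e^{-t^2}(1+t^2/\pi)\le e^{-t^2/2}$. Since $g\le|f|$, we obtain for $t>0$
\[
|f(t)^n-g(t)^n|\le n\alpha U(t)|f(t)|^{n-1}
\le n\alpha U(t)\bigl(e^{-(n-1)t^2/4}+(2\alpha)^{n-1}\bigr).
\]
Inserting this into \eqref{inversion} and using \eqref{U3} with $v=n$ and $v=1$, we get
\[
\Delta_n(F)\le\frac{n\alpha}\pi\bigl(n^{-M}+(2\alpha)^{n-1}H\bigr),
\]
and \eqref{firstbound} follows.
\end{proof}

\section{A perturbation with a quadratic phase}\label{Phase}

For fixed $n$, Proposition \ref{first} gives only the exponent $1/n$. To go further we use the Laurent polynomial
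\[
P(w)=1+w-\frac1nw^{1-n}.
\]
Its constant term is $1$, while that of its $n$-th power vanishes.

\begin{lem}\label{Plemma}
For $n\ge2$ we have $P(w)^n=\sum_{j\ne0}p_jw^j$, where $\sum_j|p_j|\le3^n$.
\end{lem}

\begin{proof}
A constant term in the expansion arises from $k$ factors $-w^{1-n}/n$ and $(n-1)k$ factors $w$, the other factors being $1$. This requires $nk\le n$. The case $k=0$ contributes $1$, and the case $k=1$ contributes $n\cdot(-1/n)=-1$. The bound for the coefficients is immediate.
\end{proof}

\begin{prop}\label{second}
There are absolute constants $K_0\ge8$ and $c_1,C_1>0$ with the following property. Let $n\ge2$, $T\ge e^{K_0n}$ and $0<\alpha\le c_1/T$. Then there is a distribution $F$, with a smooth density between $\varphi/2$ and $3\varphi/2$, such that $\|F-\Phi\|\ge n\alpha/(4\pi)$ and
\begin{equation}\label{secondbound}
\Delta_n(F)\le\frac{(C_1\alpha)^n}{T^{1/2}(\log T)^{1/4}}+e^{-T}.
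\end{equation}
\end{prop}

\begin{proof}
We take $K_0$ large and $c_1\le1/3$ small, and put
\[
T_1=e^{-n}T\ge T^{7/8},\qquad\tau=\frac{T_1}2,\qquad\omega=\frac{\sqrt{\log T}}{32nT}.
\]
Let
\[
B(z)=\frac1{2\sqrt\pi}\int_{T_1}^Te^{-(z-s)^2/4}\,ds.
\]
On the real line this is the indicator function of $[T_1,T]$ convolved with a normal density of variance $2$. Thus $0\le B\le1$ and $\int|B'|\le2$. Also $B\ge1/3$ on $[T_1,T]$, and
\begin{equation}\label{Btail}
B(t)\le e^{-(T_1-t)^2/4}\qquad(t\le T_1).
\end{equation}
For real $t$ we define
\[
A(t)=B(t)P(e^{i\omega t^2}),\qquad
f(t)=g(t)+i\alpha\bigl(A(t)-\overline{A(-t)}\bigr).
\]

\smallskip
\emph{Step 1: $f$ is a characteristic function.}
We have $f-g=\widehat\delta$, where
\[
\delta=-2\alpha\,\Im\Bigl(b_0+b_\omega-\frac1nb_{(1-n)\omega}\Bigr),\qquad
b_\theta(x)=\frac1{2\pi}\int_\R B(t)e^{i(\theta t^2-xt)}dt.
\]
So $\delta$ is a real Schwartz function, and $\int\delta=0$ because $A(0)$ is real. We claim that
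\begin{equation}\label{btheta}
b_\theta(x)\ll Te^{-x^2/2}\qquad\text{for }\theta\in\{0,\omega,(1-n)\omega\}.
\end{equation}
Move the line of integration to $z=t-ix$. There $|B(z)|\le e^{x^2/4}B(t)$ and $|e^{i(\theta z^2-xz)}|=e^{2\theta xt-x^2}$. Since
\[
\int_\R B(t)e^{2\theta xt}dt=e^{4\theta^2x^2}\int_{T_1}^Te^{2\theta xs}ds,
\]
we obtain
\[
|b_\theta(x)|\le T\exp\bigl(-\tfrac34x^2+4\theta^2x^2+2|\theta|T|x|\bigr).
\]
As $4\theta^2\le1/8$, this proves \eqref{btheta} for $|x|\ge16|\theta|T$. If $|x|<16|\theta|T$, then $|\theta|\ge\omega$ and $|x|\le\frac12\sqrt{\log T}$. In this case Lemma \ref{Fresnel} gives
\[
b_\theta(x)\ll\omega^{-1/2}\ll\sqrt{nT}\le T^{7/8}\le Te^{-x^2/2},
\]
which completes the proof of the claim. Hence $\delta\ll\alpha T\varphi$, and $|\delta|\le\varphi/2$ if $c_1$ is small. We let $F$ have the density $\varphi+\delta$.

\smallskip
\emph{Step 2: Three estimates.}
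For $0\le t\le\tau$, \eqref{Btail} gives $f(t)-g(t)\ll\alpha e^{-\tau^2/4}$. We also have $|f(t)-g(t)|\le t\int|x\delta(x)|\,dx\ll\alpha Tt$. Taking the geometric mean of these bounds, we find
\begin{equation}\label{E1}
\int_0^\tau|f(t)-g(t)|\frac{dt}t\ll\alpha Te^{-\tau^2/8}\ll\alpha e^{-2T}.
\end{equation}
Next, \eqref{Btail} gives $|A(-t)|\le3e^{-t^2/4}$ for $t\ge0$, so that
\begin{equation}\label{E2}
\int_\tau^\infty\bigl(g(t)+|A(-t)|\bigr)\frac{dt}t\ll e^{-2T}.
\end{equation}
Lastly, for an integer $k\ge1$ the function $B(t)^k/t$ has variation at most $(2k+1)/\tau$ on $[\tau,\infty)$. By Lemma \ref{Fresnel}, for all integers $j\ne0$ and all real $x$,
\begin{equation}\label{E3}
\int_\tau^\infty B(t)^ke^{i(j\omega t^2-xt)}\frac{dt}t
\ll\frac{k}{\tau\sqrt\omega}\ll\frac{k\sqrt n\,e^n}{T^{1/2}(\log T)^{1/4}}.
\end{equation}

\smallskip
\emph{Step 3: The distance from $F$ to $\Phi$.}
By \eqref{inversion}, \eqref{E1} and \eqref{E2},
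\[
\Phi(0)-F(0)=\frac\alpha\pi\Bigl(\Re\int_\tau^\infty A(t)\frac{dt}t+O(e^{-2T})\Bigr).
\]
The constant term of $P$ contributes at least $\frac13\log(T/T_1)=n/3$ to the integral. By \eqref{E3} with $k=1$, the other two terms contribute $O(T^{-1/4})$. Hence $\Phi(0)-F(0)\ge n\alpha/(4\pi)$ when $K_0$ is large.

\smallskip
\emph{Step 4: The distance from $F^{*n}$ to $\Phi^{*n}$.}
Each of $f$, $g$ and $\alpha A$ has modulus at most $1$. We may therefore use $|f^n-g^n|\le n|f-g|$ on $[0,\tau]$, and
\[
\bigl|f(t)^n-g(t)^n-(i\alpha A(t))^n\bigr|\le(n+1)\bigl(g(t)+|A(-t)|\bigr)
\]
on $[\tau,\infty)$. Then \eqref{inversion}, \eqref{E1}, \eqref{E2} and Lemma \ref{Plemma} give
\[
|F^{*n}(x)-\Phi^{*n}(x)|
\le\alpha^n\sum_{j\ne0}|p_j|\,\Bigl|\int_\tau^\infty B(t)^ne^{i(j\omega t^2-xt)}\frac{dt}t\Bigr|
+O(ne^{-2T}).
\]
There is no term with $j=0$, so \eqref{E3} applies to every integral. The factor $3^nn^{3/2}e^n$ is absorbed into $C_1^n$, and the last error term is at most $e^{-T}$ when $K_0$ is large. This proves \eqref{secondbound}.
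\end{proof}

\section{Proofs of Theorems \ref{fixed} and \ref{uniform}}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{uniform}]
The upper bound is Proposition \ref{upper}. For the lower bound put $K=2K_0$, and let $c>0$ be a sufficiently small absolute constant. In the first two cases below we apply Proposition \ref{first} with
\[
\lambda=\frac L{\log n}\ge1,\qquad M=\lceil\lambda\rceil+1\le3\lambda.
\]
Then $n^{1-M}\le\eps$. To have $\Delta_n(F)\le\eps$, it therefore suffices to choose $N$ and $\alpha$ with
\begin{equation}\label{need}
\alpha\le c_0N^{-1/2},\qquad nH(2\alpha)^n\le\eps.
\end{equation}

\smallskip
\emph{Case 1: $L\le\frac12n\log n$.}
Take $N=2M$ and $\alpha=c\lambda^{-1/2}$, so that $1/4\le H\le1/2$. The function $\log(eu)/u$ decreases for $u\ge1$, and $2\lambda\le n$. Hence $(\log n)/n\le\log(2e\lambda)/(2\lambda)$, which means that $\eps^{1/n}\ge(2e\lambda)^{-1/2}$. Since $nH(2\alpha)^n\le(4\alpha)^n$, the conditions \eqref{need} hold. We obtain $\|F-\Phi\|\gg\lambda^{-1/2}=\Psi_n(\eps)$.

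\smallskip
\emph{Case 2: $\frac12n\log n<L\le Kn^2$.}
Put $a=\eps^{1/n}$ and $u=1/(a\sqrt n)\ge1$. Then
\begin{equation}\label{lambda}
\lambda=n\Bigl(\frac12+\frac{\log u}{\log n}\Bigr)\le nu.
\end{equation}
Take $N=\lceil6nu^2\rceil\le7/a^2$ and $\alpha=ca$. We have $N/M\ge2u$, so
\[
\tfrac13\log2u\le H\le\log N\le\log7+2Kn.
\]
Thus \eqref{need} holds, and
\[
\|F-\Phi\|\gg a(1+\log u)=\eps^{1/n}\bigl(1+L/n-\tfrac12\log n\bigr).
\]
For $L\le n^2$ this is $\Psi_n(\eps)$. For $n^2<L\le Kn^2$ it is $\gg na$, while
\[
\Psi_n(\eps)=na\exp\Bigl(\frac L{n(2n+1)}\Bigr)L^{1/(4n+2)}\ll na.
\]

\smallskip
\emph{Case 3: $L>Kn^2$.}
We apply Proposition \ref{second} with $T=(\eps^2\sqrt L)^{-1/(2n+1)}$ and $\alpha=c/T$. This is allowed because
\begin{equation}\label{logT}
\log T=\frac{2L-\frac12\log L}{2n+1}\ge\frac L{2n}\ge K_0n.
\end{equation}
Since $T^{-n-1/2}=\eps L^{1/4}$, the first term in \eqref{secondbound} is at most $(C_1c)^n(2n)^{1/4}\eps\le\eps/2$. Also $L\le2n\log T\le(\log T)^2\le T-1$, so $e^{-T}\le\eps/2$. Hence $\Delta_n(F)\le\eps$ and $\|F-\Phi\|\gg n/T=\Psi_n(\eps)$.
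\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
For $\eps<e^{-n^2}$ both assertions are contained in Theorem \ref{uniform}. For larger $\eps$ they follow by monotonicity, on adjusting the constants that depend on $n$.
\end{proof}

We can now verify \eqref{reverse}. In the second range, \eqref{lambda} gives $\Psi_n(\eps)=(1+\log u)/(u\sqrt n)\ll\lambda^{-1/2}$. In the third range, the first inequality in \eqref{logT} gives $\Psi_n(\eps)\le ne^{-L/(2n)}\ll L^{-1/2}$. Thus $\beta_n(\eps)\ll\sqrt{(\log n)/L}$ for all $0<\eps<1$, the case $\eps>1/n$ being trivial. Solving for $\eps$ gives \eqref{reverse}.

\section{Total variation and relative entropy}\label{Strong}

In this section we prove Theorem \ref{strong}. Here $n$ is fixed, $\eps$ is sufficiently small, and all constants may depend on $n$.

\begin{proof}[Proof of the upper bounds]
Under either hypothesis $d_{TV}(F^{*n},\Phi^{*n})\le\eps$, by Pinsker's inequality in the second case. Take $G,f,h,\kappa$ from Lemma \ref{truncation} and $t_0$ from \eqref{t0}. Then $t_0\asymp\sqrt L$ and $g(t_0)^n\asymp\eps L$. Let $f_0$ be the characteristic function of $F$ itself, and put $h_0=f_0^n-g^n$. We have $|f-f_0|\le6\eps$ and $|h_0|\le2\eps$. Hence \eqref{major} applies on $[0,t_0]$ both to $f$ and to $f_0$.

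Applying it to $f$ and using $g(t_0/2)=g(t_0)^{1/4}$, we get
\[
\int_0^{t_0/2}|f(t)-g(t)|\frac{dt}t\le\kappa t_0\,g(t_0)^{-n/4}\ll(\eps L)^{3/4}.
\]
For larger $t$ we apply Lemma \ref{root} to $f_0$, which gives
\[
|f(t)-g(t)|\le6\eps+|h_0(t)|^{1/n}+2g(t)\mathbf 1_{\{t>t_0\}}.
\]
We have $\int_{t_0}^\infty g(t)\,dt/t\le g(t_0)/t_0^2\ll\eps^{1/n}L^{-1/2}$. So \eqref{smoothing} with $T=1/\eps$ yields
\begin{equation}\label{strongupper}
\|F-\Phi\|\ll\int_{t_0/2}^{1/\eps}|h_0(t)|^{1/n}\frac{dt}t+\eps^{1/n}L^{-1/2}.
\end{equation}
As $|h_0|\le2\eps$, the upper bound in \eqref{TV} follows.

For \eqref{KL}, let $p$ and $q$ be the densities of $F^{*n}$ and $\Phi^{*n}$. The relative entropy dominates the squared Hellinger distance, so $\int(\sqrt p-\sqrt q)^2\le\eps^2$. The identity
\[
p-q=2\sqrt q\,(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2
\]
and Plancherel's identity show that $h_0=h_1+h_2$, with $\int|h_1|^2\ll\eps^2$ and $|h_2|\le\eps^2$. By H\"older's inequality the integral in \eqref{strongupper} is
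\[
\ll\eps^{1/n}\Bigl(\int_{t_0/2}^\infty t^{-\frac{2n}{2n-1}}dt\Bigr)^{\frac{2n-1}{2n}}+\eps^{2/n}L
\ll\eps^{1/n}L^{-1/(4n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{TV}]
Fix an even smooth function $w$ with $0\le w\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With $c>0$ small, put
\[
T=\eps^{-1/n},\qquad\alpha=c/T,\qquad W(t)=w(t/T)-w(t/\sqrt T).
\]
Let $\delta$ be the real Schwartz function with $\widehat\delta(t)=\alpha e^{i\pi\sgn(t)/n}W(t)$. Then $\int\delta=0$ and $|\delta|\le c$. Repeated integration by parts gives $\delta(x)\ll_jT^{(1-j)/2}|x|^{-j}$ for $j\ge2$, so $\int_{|x|>1}|\delta|\ll\eps^2$.

Define $\delta_1=\delta+\frac12\int_{|x|>1}\delta$ on $[-1,1]$, and $\delta_1=0$ elsewhere. Then $\varphi+\delta_1$ is the density of a distribution $F$, and $\|\delta-\delta_1\|_{L^1}\ll\eps^2$. Since $W\ge0$ and $W=1$ on $[2\sqrt T,T]$, Fourier inversion gives
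\[
\Phi(0)-F(0)=\frac\alpha\pi\sin\frac\pi n\int_0^\infty W(t)\frac{dt}t+O(\eps^2)\gg\eps^{1/n}L.
\]

It remains to estimate $d_{TV}(F^{*n},\Phi^{*n})$. The function $g\widehat\delta$ is supported in $|t|\ge\sqrt T$, so it and its derivative have $L^2$ norm $O(e^{-T/4})$. By the Cauchy--Schwarz inequality and Plancherel's identity, $\|\varphi*\delta\|_{L^1}\ll e^{-T/4}\ll\eps^2$. Expanding $(\varphi+\delta)^{*n}$ and using $\|\delta\|_{L^1}\ll1$, we obtain
\[
d_{TV}(F^{*n},\Phi^{*n})\le\|\delta^{*n}\|_{L^1}+O(\eps^2).
\]
With $w_1=1-(1-w)^n$ we have
\[
\widehat\delta(t)^n=-\alpha^nW(t)^n=-\alpha^n\bigl(w(t/T)^n-w_1(t/\sqrt T)\bigr).
\]
Both $w^n$ and $w_1$ are smooth and compactly supported, and dilating a function does not change the $L^1$ norm of its inverse Fourier transform. Hence $\|\delta^{*n}\|_{L^1}\ll\alpha^n=c^n\eps$, with a constant independent of $c$. For small $c$ the distance is at most $\eps$.
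\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{KL}]
Take $F$ from Proposition \ref{first} with
\[
M=\lceil3L\rceil,\qquad N=2M,\qquad\alpha=c\,\eps^{1/n}L^{-1/(4n)}.
\]
Then $\|F-\Phi\|\ge\alpha/(4\pi)$. Let $p,q$ be the densities of $F^{*n}$ and $\Phi^{*n}$, and let $h=(g+i\alpha U)^n-g^n$. Since $1/q(x)$ is a constant multiple of $\int_\R e^{-2xy-2ny^2}dy$, Plancherel's identity gives
\[
D(F^{*n}\,\|\,\Phi^{*n})\le\int_\R\frac{(p-q)^2}q\,dx
\ll\iint_{\R^2}|h(t+iy)|^2e^{-2ny^2}\,dt\,dy.
\]
Write $r=|t+iy|$. From $|g(t+iy)|=e^{y^2/2}g(t)$ and \eqref{U2} we get
\[
|h(t+iy)|\le e^{ny^2/2}\bigl((g(t)+\alpha U(r))^n-g(t)^n\bigr)
\ll e^{ny^2/2}U(r)\bigl(\alpha^n+g(t)\bigr).
\]
By \eqref{U1} and \eqref{U2}, the double integral is therefore
\[
\ll\alpha^{2n}\sqrt N+\int_0^\infty U(r)e^{-r^2}r\,dr.
\]
As $r^2e^{-r^2}\ll e^{-r^2/4}$, the last integral is $O(2^{-M})$ by \eqref{U3} with $v=2$. Thus
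\[
D(F^{*n}\,\|\,\Phi^{*n})\ll c^{2n}\eps^2+\eps^{3\log2},
\]
with a constant independent of $c$. Since $3\log2>2$, the relative entropy is at most $\eps^2$ when $c$ and $\eps$ are small.
\end{proof}

\end{document}
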